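\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Absence of steady states in fuse-antifuse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of networks whose bonds insulate inside a window of voltages
have revealed current channels that keep moving under constant driving. We
prove that, for wide windows and over most of the range of applied voltages,
such a network has no steady state at all. Its motion is therefore perpetual
for every initial condition and every order of updates. With probability
exponentially close to one in the linear size $L$, steady states exist up to
a sharp voltage $V_*$, and none exists from there to within an arbitrarily
small fraction of the voltage at which the network is metallic again. We
locate $V_*$ up to a factor that tends to one for weak disorder. Over more
than half of the voltage range, the number of unstable bonds is at least of
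order $L$ in every configuration. We also solve the periodic regime and find
the exact limit of existence of insulating states.
\end{abstract}

\maketitle

A suspension driven through a porous medium can block pores and later force
them open, so that its channels need not settle
\cite{jager1,jager2,bianchi}. Sampaio Filho \textit{et al.}~\cite{source}
modeled this situation by a random fuse network \cite{fuse} whose bonds
recover at high voltage. In simulations with synchronous updates, started
from the intact lattice, they found an \textit{itinerant phase} of
ever-changing channels and mapped its extent. A simulation cannot tell,
however, whether such motion is a long transient, or whether it would
survive a different protocol. Here we prove that in most of this phase the
network cannot stop, because none of its configurations is stationary.

To our knowledge, no such result is available for this model. For other
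nonlinear networks, Lyapunov functions give conditions for convergence
\cite{caravelli,schaft}. Negative differential resistance can produce memory
\cite{martinez} and, together with storage at the nodes, oscillations, which
have been explained analytically in one dimension \cite{ruiz}. Closest to
our analysis are networks of random thresholds with a continuous monotone
characteristic, where flow starts along a minimal path \cite{roux,liu}.
Those networks always have a steady state. In the present case the current
jumps when a bond recovers, and we show that Kirchhoff's law cannot
accommodate these jumps when their sizes are random.

The model is defined on a tilted square lattice wrapped on a cylinder. Its
sites are $(j,n)$, with row $j=0,\dots,H$, where $H=2L$, and
$n\in\mathbb{Z}_{2L}$ of the same parity as $j$. The $M=2LH$ bonds join
$(j,n)$ to $(j+1,n\pm1)$. The top row $j=0$ is held at potential $V>0$ and
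the bottom row at zero. A \textit{sample} is a set of independent closing
thresholds $c_k$, uniform in $[a,b]=[\epsilon,\epsilon+\Delta]$, with
$\epsilon,\Delta>0$. The recovery thresholds are $sc_k$, with $s>1$. We write
$m=(a+b)/2$ and $q=(a+3b)/4$. A \textit{configuration} gives each bond a
conductance $g_k=1$ (open) or $g_k=0$ (closed). The potential $u\in[0,V]$
obeys Kirchhoff's law and vanishes on floating clusters, those connected to
neither terminal. This is the limit $R\to\infty$ of the grounding resistors
of Ref.~\cite{source}. The downward drop on bond $k$ is $v_k$, its current
is $i_k=g_kv_k$, and the total current is $I=GV$.

A bond is \textit{unstable} if it is open with $c_k<|v_k|<sc_k$, or closed
with $|v_k|>sc_k$. In the synchronous dynamics all unstable bonds switch at
each step. We denote their set by $U$, and call a configuration
\textit{stationary} if $U$ is empty. An open bond with $|v_k|\ge sc_k$ is
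\textit{hot}, and $S$ is the set of hot bonds. The remaining bonds are
\textit{quiet}. They have $|v_k|\le sc_k$ and $|i_k|\le c_k$. A
configuration without hot bonds is \textit{cold}.

Summation by parts gives $\sum_ki_kv'_k=IV'$ for any potential with drops
$v'_k$ and total voltage $V'$ \cite{tellegen}. In particular,
$\sum_ki_k=IH$. Moreover, each interior site has two bonds above it and two
below. Hence, with $E=V/H$,
\begin{equation}
\sum_k(v_k-E)=0,\qquad \sum_ki_k(v_k-E)=0.
\label{sum}
\end{equation}
The Cauchy-Schwarz inequality then yields
\begin{equation}
\sum_ki_k^2\le ME^2,\qquad 0\le I\le2LE.
\label{power}
\end{equation}

We begin with the parts of the phase diagram that can be solved directly. In
the intact lattice $v_k=E$ for all $k$, which singles out the voltages
\begin{equation}
\begin{aligned}
V_a&=Hc_{\min},& V_c&=Hc_{\max},\\
V_d&=sHc_{\min},& V_e&=sHc_{\max}.
\end{aligned}
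\label{lines}
\end{equation}
For $s>b/a$, the intact lattice is stationary exactly when $V\le V_a$ or
$V\ge V_e$. If $\max(V_c,sc_{\max})<V<V_d$, all bonds close in the first
step. The whole voltage then falls on the top layer of bonds, which reopens
and passes it on to the next layer. After $H$ such steps the lattice is
intact again. The period is thus $2L+1$, with $G=1$ at one step and $G=0$ at
all others. If closed bonds also reopened for $|v_k|\le c_k$, the period
would be two, so the period of order $L$ reported in Ref.~\cite{source}
supports the rule adopted here. That variant only enlarges $U$, and all our
nonexistence results apply to it as well.

For the simulated values $L=128$, $s=12.8$ and $\epsilon=\Delta=0.1$,
Eq.~(\ref{lines}) gives $V/L\simeq0.2$, $0.4$, $2.56$ and $5.12$. This agrees
with five of the six runs in Fig.~3 of Ref.~\cite{source}. The exception is
the run at $V/L=0.5$, which is reported as non-periodic although it lies
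above $V_c$. We have not identified the reason, and our statements refer to
the model as defined above.

Next, let $c_\times$ be the minimum, over paths between the terminals, of the
largest threshold on the path. A stationary configuration with $G=0$ exists
if and only if
\begin{equation}
V\le sc_\times .
\label{insulator}
\end{equation}
Indeed, when $G=0$ the potential takes only the values $V$ and $0$, so every
path crosses a closed bond with drop $V$, and stability requires
$sc_k\ge V$. Conversely, take the sites joined to the top by bonds with
$sc_k<V$. Under Eq.~(\ref{insulator}) this set does not reach the bottom, and
closing just its boundary gives a stationary configuration. Since the bond
percolation threshold is $1/2$ \cite{kesten}, $c_\times\to m$ in probability.

The main question is whether any stationary configuration exists between
this line and $V_e$. Let $V_*(s)$ be the largest voltage at which the sample
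has a cold stationary configuration. By linearity, that configuration stays
stationary at all lower voltages. Let $d(j,n)$ be the smallest sum of
thresholds along a path from $(0,0)$ to $(j,n)$ in the infinite planar
lattice, and put
\begin{equation}
\mu=\inf_{j\ge1}\frac{\langle d(2j,0)\rangle}{2j},\qquad
x_0=\min(\mu,q/2).
\end{equation}
Brackets denote disorder averages, and $\mu$ is the time constant of
first-passage percolation \cite{hw}.

\textit{Theorem. Fix $\epsilon,\Delta,\delta>0$. There are positive constants
$s_0,L_0,\tau,\kappa$ such that, for $L\ge L_0$, the following holds with
probability at least $1-e^{-\kappa L}$, simultaneously for all $s\ge s_0$ and
all $V\le(b-\delta)sH$.}

\textit{(i) A stationary configuration exists if and only if $V\le V_*(s)$,
and every such configuration is cold.}

\textit{(ii) If $V\ge(x_0+\delta)sH$, each of the $2^M$ configurations
satisfies}
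\begin{equation}
|U|>\tau M\quad\text{or}\quad\sum_{k\in U}|v_k|>\tau sM.
\label{main}
\end{equation}
\textit{In particular, it has at least $\kappa L$ unstable bonds.}

We will also show that, for $L\to\infty$ with $1\ll s\ll L^2$ and with
probability tending to one,
\begin{equation}
a-o(1)\le\frac{V_*}{L\min(s,2L)}\le q+o(1).
\label{vstar}
\end{equation}
Both results cover the limit of fixed $s/L$ in which the phase diagram of
Ref.~\cite{source} is drawn. Since $V_e\simeq bsH$ and $x_0<b/2$, part (ii)
with small $\delta$ applies to more than half of the interval $(0,V_e)$, for
any strength of disorder. There, at every instant, either a finite fraction
of the bonds is unstable or a finite fraction of the voltage falls on
unstable bonds. Under any protocol that goes on switching unstable bonds,
some bond closes infinitely often, and each time its current drops from more
than $a$ to zero. Because instability is defined by strict inequalities, the
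absence of stationary configurations in a given sample at given $V$ and $s$
persists for large finite $R$.

For $\Delta<4\epsilon/3$, which includes $\epsilon=\Delta=0.1$, we have
$q/2<a$, and the range of part (ii) overlaps the periodic regime. The
synchronous dynamics started from the intact lattice then never stops
anywhere in $b\max(H,s)<V\le(b-\delta)sH$. The overlap also shows that the
order $L$ in part (ii) is optimal, since the periodic front has exactly $2L$
unstable bonds.

The proof combines two facts. Quiet bonds alone cannot sustain a large
voltage, and hot bonds cannot be arranged in a stationary way. We will often
use the bounded differences inequality \cite{mcdiarmid}: if each threshold
can change a function by at most $\lambda$, a deviation $\xi M$ from its mean
in a given direction has probability at most $\exp(-2\xi^2M/\lambda^2)$.

To establish the first fact, define
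\begin{equation}
\begin{aligned}
W&=\sum_{k\in S\cup U}|v_k|,\\
B&=mL(H+1)+\sum_k(c_k-m)_+,
\end{aligned}
\end{equation}
where $y_+=\max(y,0)$. The thresholds of any set of at most $L(H+1)$ bonds
add up to at most $B$, and $B/M$ concentrates at $m/2+\Delta/8=q/2$. We claim
that every configuration obeys
\begin{equation}
2L(V-sb)\le W+\sum_kc_k+(s-1)B.
\label{forest}
\end{equation}
Let $Q$ consist of the open bonds and the bonds touching a floating site. It
connects each of the $L(H-1)$ interior sites to a terminal. Thus
$|Q|\ge L(H-1)$, and at most $L(H+1)$ bonds lie outside $Q$. For $V>sb$, the
drops of $\tilde u=\max(u,sb)$ add up to $2L(V-sb)$, and none exceeds $|v_k|$
in size. On a quiet bond touching a floating site, both ends have $u\le sb$
and the drop of $\tilde u$ vanishes. A quiet bond therefore contributes at
most $c_k$ if it is in $Q$, and at most $sc_k$ otherwise. This proves
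Eq.~(\ref{forest}), which is trivial for $V\le sb$.

In a cold stationary configuration $W=0$, so that $V\le[q+o(1)]sL$. If the
configuration conducts, it has an open path of at most $L(H-1)+1$ bonds with
$|v_k|\le c_k$, whence $V\le B=[q+o(1)]2L^2$. If it does not, $V\le sb$. This
gives the upper bound in Eq.~(\ref{vstar}).

The lower bound comes from a helical channel. The pairs of rows
$(1,2),\dots,(H-3,H-2)$ form $L-1$ zigzag rings of $2L$ sites. Starting from
the top and increasing $n$ by one at each step, visit all sites of each ring
in turn, and reach the bottom through one site of row $H-1$. Open this path,
which has $\ell=2L^2-2L+2$ bonds, connect the other sites of row $H-1$ to the
bottom, and close all remaining bonds. The drop is $V/\ell$ on each bond of
the path and at most $(2L+1)V/\ell$ on each closed bond. Hence every sample
has
\begin{equation}
V_*\ge a\ell\min\{1,s/(2L+1)\},
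\end{equation}
which completes the proof of Eq.~(\ref{vstar}).

Now consider a stationary configuration with hot bonds, and orient them along
their currents. If $s>3b/a$, three quiet bonds cannot balance a hot one.
Every interior site touched by $S$ then has an incoming and an outgoing hot
bond. As the potential decreases strictly along them, each hot bond lies on
an oriented hot path from top to bottom. Consequently,
\begin{equation}
V\ge sT,
\label{path}
\end{equation}
where $T$ is the smallest sum of thresholds along a path between the
terminals. This is the minimal-path criterion of Ref.~\cite{roux}.

Equations (\ref{forest}) and (\ref{path}) already exclude steady states at
the simulated values $L=128$, $s=12.8$, $\epsilon=\Delta=0.1$. The variables
$c_k+11.8(c_k-m)_+$ have mean $0.2975$ and range $0.69$, so their average
exceeds $0.3075$ with probability below $e^{-27}$. Otherwise,
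Eq.~(\ref{forest}) gives $V_*/L<2.42$. Furthermore,
$\langle e^{-50c_k}\rangle\le\omega=e^{-5}/5$. The sum of
$\omega^{\rm length}$ over walks from a given top site to their first visit
of row $H$ is at most $\zeta^H$, where $\zeta<0.4001e^{-5}$ is the smaller
root of $\zeta=2\omega(1+\zeta^2)$. Markov's inequality, applied to each
self-avoiding path, gives
\[
\Pr(T\le0.117H)\le L(\zeta e^{5.85})^H<7\times10^{-6}.
\]
With probability above $1-10^{-5}$, there is thus no stationary configuration
for $2.42\le V/L\le2.99$. This interval extends beyond $V_d$ into the regime
called non-periodic in Ref.~\cite{source}.

In order to cover the whole range of the theorem, we need four lemmas. From
here on, potentials and currents (including $I$ and $W$) are divided by $s$,
and $x=E/s\le b$ replaces $E$. Hot bonds then have $|i_k|=|v_k|\ge c_k$, while
quiet bonds have $|v_k|\le c_k$ and $|i_k|\le b/s$. Constants $C$ depend only
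on $a$ and $b$. Constants $\kappa>0$ may also depend on the small parameters
being fixed, and $L$ is taken large after these are chosen. The first lemma
uses standard first-passage estimates.

\textit{Lemma 1. For each $\xi>0$ there is a constant $C_\xi$ such that, with
probability at least $1-e^{-\kappa L}$, we have $T\ge(\mu-\xi)H$, and every
configuration obeys}
\begin{equation}
x\le\mu+\xi+C_\xi W/M.
\label{fpp}
\end{equation}

\textit{Proof.} By reflection symmetry and the triangle inequality,
$2\langle d(j,n)\rangle\ge\langle d(2j,0)\rangle\ge2\mu j$. For a minimum over
paths of at most $r$ bonds, a deviation $y$ from the median has probability
at most $4\exp(-y^2/4r\Delta^2)$ \cite{talagrand}. An optimal path is at most
$b/a$ times longer than a shortest one. Balls of radius $L/2$ in the cylinder
embed in the planar lattice. Taking a union over $O(L^4)$ pairs of endpoints,
we find for any fixed $\xi'>0$ that, with probability at least
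$1-e^{-\kappa L}$, every path of at most $L/2$ bonds with net descent $j$ has
threshold sum at least $\mu j-\xi'L$. The path realizing $T$ splits into at
most $C$ such pieces, which proves the first claim.

For the second, choose an even $K$ with
$\langle d(K,0)\rangle\le(\mu+\xi/3)K$, and let $K'=\lceil bK/a\rceil$. Take
$P=\lfloor L/(K'+1)\rfloor$ even values of $n$, spaced at least $2K'+2$
apart. For each, join the successive sites $(jK,n)$ by optimal paths, using
vertical zigzags instead within $K+K'$ rows of the terminals. Each optimal
piece stays within distance $K'$ of its start, so the $P$ walks are disjoint.
By bounded differences, their total threshold sum is at most $PH(\mu+\xi)$
with probability at least $1-e^{-\kappa M}$. Erasing loops and adding the
drops along the resulting paths gives $PHx\le PH(\mu+\xi)+W$. Since $M/(PH)$
is bounded in terms of $K'$, Eq.~(\ref{fpp}) follows. $\square$

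The key step is to show that the hot set hardly responds to a change of the
thresholds. Call an interior site \textit{$\eta$-resonant} if its four bonds
satisfy $|\sum_k\sigma_kc_k|\le\eta$ for some nonzero
$\sigma\in\{0,\pm1\}^4$. This has probability at most $160\eta/\Delta$. For
$\eta<a$, at least two of the $\sigma_k$ must be nonzero. On a path of three
sites, a resonance at an end site therefore involves a bond touching neither
of the other two sites. Integrating first over these two bonds, we find that
all three sites are resonant with probability at most $(160\eta/\Delta)^3$.
By bounded differences, the number of such resonant triples is at most
$C\eta^3M$ with probability at least $1-e^{-\kappa M}$. We call these samples
\textit{generic}.

For small $h>0$, set $\tau=h^{5/2}$ and $\eta=C_0h^{1/2}$, with $C_0$ chosen
below. A \textit{state} consists of a sample, parameters $s\ge b/\tau$ and
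$x\le b$, and a configuration. Its \textit{label} consists of the set $U$, the
values of $g_k$ on $U$, and the integer $\lfloor x/\tau\rfloor$.

\textit{Lemma 2. Suppose that two states have the same label, and generic
samples with $|c_k-c'_k|\le h$ for all $k$. Then the set $D$ of bonds that are
hot in exactly one of them satisfies $|D|\le Ch^{3/2}M$.}

\textit{Proof.} As in the classical uniqueness argument for monotone networks
\cite{duffin}, consider $p_k=(i_k-i'_k)(v_k-v'_k)$. Summation by parts and
Eq.~(\ref{power}) give
\begin{equation}
\sum_kp_k=(I-I')(x-x')H\le b\tau M.
\label{pair}
\end{equation}
We define a residual $w_k$ by distinguishing three cases. If $k\in U$, or if
$k$ is hot in both states, then $g_k=g'_k$. We put $w_k=i_k-i'_k$ and have
$p_k=w_k^2$. If $k$ is quiet in both, we put $w_k=0$ and have
$p_k\ge-4b\tau$. If $k$ is hot in the first state and quiet in the second, we
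put $w_k=i_k-c_k\,{\rm sgn}\,i_k$. Taking $i_k>0$ by symmetry, we have
$0\le w_k\le i_k-i'_k\le w_k+2b$ and $v_k-v'_k\ge w_k-h$, so that
\[
p_k\ge w_k^2-h(w_k+2b)\ge w_k^2/2-3bh.
\]
With the states exchanged, the same bound holds for
$w_k=c'_k\,{\rm sgn}\,i'_k-i'_k$. Equation~(\ref{pair}) now yields
\begin{equation}
\sum_kw_k^2\le6bh|D|+10b\tau M.
\label{residual}
\end{equation}
In all cases,
\begin{equation}
|i_k-i'_k-\sigma_kc_k-w_k|\le h+2\tau,
\label{split}
\end{equation}
with $\sigma_k=\pm1$ on $D$ and $\sigma_k=0$ elsewhere.

Take $h$ so small that $4(h+2\tau)\le\eta/2$ and $\eta<a$. Call a site bad if
it belongs to a terminal or touches a bond with $|w_k|>\eta/8$. At any other
site touched by $D$, Kirchhoff's law and Eq.~(\ref{split}) force a resonance
among the bonds of $D$, of which there must be at least two. Hence, if a bond
of $D$ has no bad site among its endpoints and their neighbors, it continues
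along a second bond of $D$ to form a resonant triple. Counting triples, and
counting bad sites with Eq.~(\ref{residual}), we obtain
\[
|D|\le C\eta^3M+C\eta^{-2}(h|D|+\tau M)+CL,
\]
where $C$ does not depend on $C_0$. For $C_0^2=2C$, the term containing $|D|$
on the right equals $|D|/2$. The others are of order $h^{3/2}M$ once
$L\ge h^{-3/2}$. $\square$

If the hot bonds preferred weak thresholds, one would expect a shift of size
$h$ to alter a fraction of order $h$ of them. Lemma 2 allows only $h^{3/2}$.
We make this comparison rigorous by deforming the disorder, in the spirit of
the Mermin-Wagner arguments used in first-passage percolation \cite{dep}. In
our case the deformation depends on the configuration, and Lemma 2 controls
its multiplicity.

\textit{Lemma 3. Let $\psi$ be continuous on $[a,b]$, let $\beta>0$, and fix a
sufficiently small $h$. With probability at least $1-e^{-\kappa M}$, every
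state of the sample with $|U|\le\tau M$ obeys}
\begin{equation}
\Big|\sum_{k\in S}\psi(c_k)-|S|\langle\psi\rangle\Big|\le\beta M.
\label{bias}
\end{equation}

\textit{Proof.} We may assume $\langle\psi\rangle=0$ and $|\psi|\le1$, and
treat only positive deviations. For $h<\Delta/2$, the map
\[
\phi(c)=c+\frac{h}{\Delta}\int_a^c\psi(y)\,dy
\]
is a diffeomorphism of $[a,b]$ that moves no point by more than $h/2$. Let
$\Phi_S$ act on $[a,b]^M$ by applying $\phi$ to the coordinates in $S$. Fix a
label. Let $A_S$ be the set of generic samples that have a state with this
label and with hot set $S$, and for which $\sum_S\psi(c_k)>\beta M$. Since
$\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, the Jacobian of $\Phi_S$ on $A_S$ is at
least $\exp[(h\beta/\Delta-h^2/\Delta^2)M]$.

If a point lies in both $\Phi_S(A_S)$ and $\Phi_{S'}(A_{S'})$, its two
preimages differ by at most $h$ in each coordinate. By Lemma 2, $S$ and $S'$
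differ in at most $Ch^{3/2}M$ bonds. Each point of the cube thus lies in at
most $\exp[Ch^{3/2}\ln(1/h)M]$ of the images. Comparing volumes,
\[
\sum_S\Pr(A_S)\le
\exp\Big[\Big(Ch^{3/2}\ln\frac1h-\frac{h\beta}{\Delta}\Big)M\Big].
\]
There are at most $(1+b/\tau)\exp[C\tau\ln(1/\tau)M]$ labels with
$|U|\le\tau M$. For small $h$ the term $h\beta/\Delta$ dominates, and the sum
over labels is exponentially small in $M$. So is the probability of a
nongeneric sample. $\square$

We can now prove part (ii), assuming without loss of generality that
$\delta<\Delta$. Apply Lemma 3 to the three functions $c$, $c^2$ and
$f(c)=(c-b+\delta)_+^2$, with $h$ so small that $\tau\le\beta$. We may also
assume $|\sum_kc_k-mM|\le\beta M$. Suppose that a configuration with
$x\le b-\delta$ violates Eq.~(\ref{main}), and let $p=|S|/M$. Outside $S$ we
have $i_k(v_k-x)\ge-x|i_k|$, and the $|i_k|$ add up to at most $2\tau M$. The
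second identity in Eq.~(\ref{sum}) gives
\begin{equation}
\sum_{k\in S}v_k(v_k-x)\le2b\tau M.
\label{hot}
\end{equation}
On $S$ we have $2v_k(v_k-x)\ge v_k^2-x^2\ge c_k^2-x^2$. By Eq.~(\ref{bias}),
\begin{equation}
p\,(m^2+\Delta^2/12-x^2)\le C\beta.
\label{low}
\end{equation}
On the other hand, Eq.~(\ref{hot}) and the first identity in Eq.~(\ref{sum})
imply
\begin{align*}
\sum_{k\in S}(v_k-x)^2&\le2b\tau M+x\sum_{k\notin S}(v_k-x)\\
&\le3b\tau M+x\sum_{k\notin S}(c_k-x).
\end{align*}
As $(v_k-x)^2\ge f(c_k)$ on $S$, Eq.~(\ref{bias}) turns this into
\begin{equation}
p\,\frac{\delta^3}{3\Delta}\le x(1-p)(m-x)+C\beta.
\label{high}
\end{equation}
Using Eq.~(\ref{low}) for $x\le m$ and Eq.~(\ref{high}) for $x\ge m$, we find
$p\le C\beta/\delta^3$. By Eq.~(\ref{power}), $W/M\le b\sqrt p+\tau$, which
can be made arbitrarily small by the choice of $\beta$. Lemma 1 with
$\xi=\delta/2$ then gives $x<\mu+\delta$. Equation~(\ref{forest}) implies
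$x\le(W+B)/M+b/s+b/H$, so the concentration of $B$ gives $x<q/2+\delta$ for
large $s_0$ and $L$. This contradicts $x\ge x_0+\delta$ and proves
Eq.~(\ref{main}). Since $|v_k|\le bH$, either of its alternatives implies
$|U|\ge\kappa L$.

Part (i) requires more, because a single hot channel has vanishing density
and is invisible to Lemma 3. We exclude it by making the criterion
(\ref{path}) strict.

\textit{Lemma 4. There are $\gamma,s_1>0$, depending only on $a$ and $b$, such
that with probability at least $1-e^{-\kappa L}$ every stationary
configuration with $s\ge s_1$, $x\le b$ and $S\neq\emptyset$ has
$x\ge\mu+\gamma$.}

\textit{Proof.} Set $\theta=a/(96b)$. Let $\rho<a$ be a small constant, and
take $s_1$ so large that $3b/s_1\le\min(a/16,\rho/2)$. Mark a hot bond if
$|v_k|>c_k+\rho/8$, or if it starts at a $\rho$-resonant site. At an interior
site touched by $S$, the hot currents balance to within $3b/s$. If none of
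them exceeds its threshold by more than $\rho/8$, the site is
$\rho$-resonant. Every such site therefore touches a marked bond.

Let $\nu(y)$ be the largest number of marked bonds on an oriented hot path
from the top to the site $y$. With $j(y)$ the row of $y$, define
\[
F(y)=2^{-\nu(y)}(1+\theta)^{j(y)}.
\]
On a hot bond $y\to z$ we have $F(z)\le(1+\theta)F(y)$, and
$F(z)\le\frac34F(y)$ if the bond is marked. Let $\Sigma$ be the sum of $F$
over interior sites touched by $S$, and let
\[
Z=\sum_{y\to z}|i_{yz}|\,[F(y)-F(z)],
\]
where the sum runs over hot bonds. The values of $F$ at the starts of marked
bonds add up to at least $\Sigma/2$, so these bonds contribute at least
$a\Sigma/8$ to $Z$. Unmarked bonds carry at most $2b$, at most three of them
leave an interior site, and those leaving the top carry at most $I$ in total.
Thus
\[
Z\ge(a/8-6b\theta)\Sigma-\theta I=a\Sigma/16-\theta I.
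\]
Collecting the terms of $Z$ by sites gives instead
\[
Z\le(3b/s)\Sigma+I-aF(z_0),
\]
where $z_0$ is any bottom site touched by $S$. It follows that
$aF(z_0)\le(1+\theta)I\le4bL$. Since $\log_2(1+\theta)>\theta$, this means
$\nu(z_0)\ge\theta H$ for large $L$.

Some hot path between the terminals therefore has at least $\theta H$ marked
bonds. It is self-avoiding and has at most $r=bH/a$ bonds. Resonances at
sites in rows of equal parity are independent. The probability that any path
of this kind contains $\theta H/2$ or more $\rho$-resonant sites is thus at
most
\[
L\,8^{r+1}(160\rho/\Delta)^{\theta H/4},
\]
which is below $e^{-L}$ for a suitable $\rho$. Outside this event, at least
$\theta H/2$ bonds of our path have $|v_k|>c_k+\rho/8$. Adding the drops along
it gives $xH\ge T+\theta\rho H/16$. Lemma 1 with $\xi=\gamma=\theta\rho/32$
completes the proof. $\square$

Finally, apply part (ii) with $\min(\delta,\gamma)$ in place of $\delta$.
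Because $x_0\le\mu$, it excludes all stationary configurations with
$\mu+\gamma\le x\le b-\delta$. By Lemma 4, those at smaller $x$ are cold. Cold
stationary configurations exist exactly for $V\le V_*$, and part (i) follows.

In summary, we have proved that fuse-antifuse networks with a wide insulating
window have a phase without steady states. It begins at a voltage $V_*$ of
order $L\min(s,2L)$, a line absent from the numerical phase diagram, and
extends to within an arbitrarily small fraction of the metallic boundary. In
this phase the motion of the channels is neither a transient nor a product of
synchronous updating. We have not evaluated the constant $s_0$, and the proof
gives a large one, so at the simulated size only the explicit interval found
above is rigorously free of steady states. Our arguments also do not
determine the fluctuation exponents measured in Ref.~\cite{source}. Below
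$V_*$ steady states do exist. The fluctuations seen there between $V_a$ and
$V_c$ must therefore depend on the initial condition, and whether they last
forever remains open.

\end{document}
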